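\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf PERCOLATION OF MINORITY SPINS\\ IN FERROMAGNETS WITH CONTINUOUS SPINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that minority spins percolate throughout the ordered phase of the spin $O(N)$ model, $N\ge2$, on any graph of bounded degree. Whenever the symmetry is broken, two opposite and disjoint spherical caps both carry an infinite cluster. On $\Z^d$, $d\ge3$, we show that the critical height of a cap transverse to the magnetization is asymptotic to $h_*/\sqrt\beta$ at low temperature, where $h_*$ is the critical level of the Gaussian free field. For the weakly coupled $\phi^4$ model in any dimension $d\ge3$, we show that both signs percolate at the critical point and in part of the ordered phase. The minority sign stops percolating when the magnetization is close to $h_*$.
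\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Can the spins that oppose the magnetization of a ferromagnet form an infinite cluster? For the Ising model on $\Z^2$ they cannot, see \cite{CNPR}. On $\Z^3$, simulations going back to \cite{MK} indicate that they do, in an interval of temperatures below the critical one. This was proved in high dimension in \cite{ABL}, and we know of no proof in dimension three. For the Gaussian free field on $\Z^d$, $d\ge3$, the corresponding statement is that the critical level $h_*$ of level-set percolation is positive. The bound $h_*\ge0$ is due to \cite{BLM}. Positivity was obtained in high dimension in \cite{RS}, and for all $d\ge3$ in \cite{DPR}, with the help of the cable system of \cite{L}. For the XY and Heisenberg models, one knows that magnetization is equivalent to the percolation of Wolff clusters, see \cite{C}, \cite{CC}, but this concerns the spins of the majority. We settle here the question of minority percolation in the ordered phase of the $O(N)$ models, $N\ge2$, and for the $\phi^4$ model at weak coupling, in particular in dimension three.

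\medskip
We start with the $O(N)$ model. Let $G$ be an infinite connected graph with degrees at most $D$, and let $W$ be a real non-decreasing function on $[-1,1]$. The spins $S_x$ lie on the unit sphere of $\R^N$, $N\ge2$. A Gibbs measure $\mu$ is a law under which, given the spins outside a finite set $U$, the spins in $U$ have a density proportional to
\begin{equation}\label{0.1}
\exp\Big\{\sum_{x\sim y,\ \{x,y\}\cap U\neq\emptyset}W(S_x\cdot S_y)\Big\}
\end{equation}
with respect to the product of uniform measures (each edge is counted once). The standard model at inverse temperature $\beta$ is the case $W(t)=\beta t$. For a unit vector $n$ and a height $h$, we set
\begin{equation}\label{0.2}
E^{n,h}=\{x;\ S_x\cdot n\ge h\},
\end{equation}
and we say that a set percolates when it has an infinite connected component. We also write
\begin{equation}\label{0.3}
\kappa=W(1)-W(-1),\qquad \eps=\frac{e^{-2D\kappa}}{16\sqrt N}.
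\end{equation}
We show in Theorem \ref{t2.3} that for any extremal Gibbs measure with a non-zero magnetization at some vertex, and any $n$ orthogonal to this magnetization,
\begin{equation}\label{0.4}
\mbox{almost surely, the disjoint sets $E^{n,\eps}$ and $E^{-n,\eps}$ both percolate.}
\end{equation}
One can even tilt $n$ slightly against the magnetization and keep the percolation of $E^{n,\eps}$. By Theorem \ref{t2.4}, any extremal Gibbs measure that is not $O(N)$-invariant satisfies (\ref{0.4}) for some $n$. No assumption is made on the temperature, and $\eps$ stays bounded away from zero near the critical point.

\medskip
On $\Z^d$, $d\ge3$, the critical height can be identified at low temperature. Let $g$ be the Green function of the lattice Laplacian with unit conductances, $\varphi$ the centered Gaussian field with covariance $g$, and
\begin{equation}\label{0.5}
h_*=\inf\{h\in\R;\ \mbox{a.s., $\{\varphi\ge h\}$ does not percolate}\}\in(0,\infty).
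\end{equation}
Theorem \ref{t4.1} states that in the periodic states of the standard model, when $n$ is orthogonal to the magnetization,
\begin{equation}\label{0.6}
\mbox{the critical height for $E^{n,h}$ is $(h_*+o(1))/\sqrt\beta$, as $\beta\to\infty$.}
\end{equation}

The same method applies to the $\phi^4$ model on $\Z^d$, $d\ge3$, which has the symmetry of the Ising model. Here the spins are real and the formal weight is
\begin{equation}\label{0.7}
\exp\Big\{-\frac12\sum_{x\sim y}(S_x-S_y)^2-\lambda\sum_x\Big(S_x^4-\frac a2S_x^2\Big)\Big\},\qquad \lambda>0,\ a\in\R.
\end{equation}
The parameter $a$ plays the role of the inverse temperature. We write $a_c(\lambda)$ for the infimum of the $a$ with positive spontaneous magnetization, and $g_0=g(0,0)$. We show in Theorem \ref{t4.2} that, as $\lambda\to0$, one has $0\le a_c(\lambda)\le12g_0+o(1)$, whereas
\begin{equation}\label{0.8}
\begin{array}{l}
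\mbox{in the plus state, $\{S>0\}$ and $\{S<0\}$ both percolate}\\
\mbox{for $0\le a\le12g_0+4h_*^2-o(1)$,}
\end{array}
\end{equation}
and that the constant $12g_0+4h_*^2$ is sharp. Thus both signs percolate at the critical point, and the minority percolates on an interval inside the ordered phase. Our argument needs a small $\lambda$, and it does not cover the Ising model on $\Z^3$.

\medskip
The proof of (\ref{0.4}) uses the reflection clusters of Wolff \cite{W}, which play the role of the sign clusters on the cable system. They use only part of the edges between spins of the same sign, and this slack can be exchanged for a positive height. The idea of such an exchange comes from \cite{DPR}, for the free field. For (\ref{0.6}) and (\ref{0.8}), we compare the model with the free field inside boxes of fixed size. There we use the sharpness theorem of \cite{DGRS}. The effect of the outside on a box is controlled by linear functionals of the spins, so that the Gaussian domination of \cite{FSS} can replace the decoupling inequalities of the Gaussian theory.

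\medskip
The article proceeds as follows. Section 1 gathers the results that we quote. Section 2 contains the proof of (\ref{0.4}). In Section 3 we give a general criterion, Theorem \ref{t3.1}, for a field to have a percolation threshold close to $h_*$. We apply it in Section 4 to obtain (\ref{0.6}) and (\ref{0.8}). The Appendix proves a combinatorial lemma, along the lines of \cite{R}.

\section{Notation and known facts}

This section fixes the notation on $\Z^d$, $d\ge3$, and records what we need about the free field and about periodic states.

\medskip
We write $B(x,r)$ for the closed ball of the sup-norm $|\cdot|_\infty$, and diameters refer to this norm. The outer boundary of $U$ is $\partial U$. A $*$-path has steps of sup-norm one, and other paths have nearest-neighbor steps. The Laplacian is $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and $g=(-\Delta)^{-1}$ satisfies $0\le g(x,y)\le C(1\vee|x-y|_\infty)^{2-d}$. Positive constants $c,C$ depend only on $d$ and $N$, unless we say otherwise.

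For finite $U$ and $z\in U$, let $p_U(z,\cdot)$ be the exit distribution from $U$ of the simple random walk started at $z$, and set $H_Uu(z)=\sum_yp_U(z,y)u(y)$. Since $g(\cdot,y')$ is harmonic in $U$ for $y'\in\partial U$, we have
\begin{equation}\label{1.1}
\sum_{y,y'}p_U(z,y)\,p_U(z,y')\,g(y,y')=\sum_{y'}p_U(z,y')\,g(z,y')\le C\,{\rm dist}(z,\partial U)^{2-d}.
\end{equation}
On $U$ one has $\varphi=\varphi^U+H_U\varphi$, where $\varphi^U$ is a free field with zero boundary condition, independent of $(\varphi_y)_{y\notin U}$.

We use that $0<h_*<\infty$, see \cite{DPR}, \cite{BLM}, \cite{RS}. We also use the following consequence of the main theorem of \cite{DGRS}. As $r\to\infty$, each of these events has probability tending to one:
\begin{align}
&\mbox{for $h>h_*$: no path in $\{\varphi\ge h\}$ joins $B(0,r)$ to $B(0,2r)^c$;}\label{1.2}\\
&\mbox{for $h<h_*$: $\{\varphi\ge h\}\cap B(0,r)$ has a component of diameter $\ge r/5$;}\label{1.3}\\
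&\mbox{for $h<h_*$: any two components of $\{\varphi\ge h\}\cap B(0,r)$ of}\label{1.4}\\
&\mbox{diameter $\ge r/10$ are connected in $\{\varphi\ge h\}\cap B(0,2r)$.}\nonumber
\end{align}

A {\it periodic state} of the standard $O(N)$ model, or of (\ref{0.7}), is a weak limit of the corresponding measures on tori with even side lengths tending to infinity. It is a translation invariant Gibbs measure. For (\ref{0.7}), an integration by parts on the torus gives $\lambda E[4S_0^4-aS_0^2]\le1$, so periodic states exist and have a finite fourth moment. By the ergodic theorem, the limit
\[
M=\lim_{r\to\infty}\frac1{|B(0,r)|}\sum_{x\in B(0,r)}S_x
\]
exists almost surely. It is measurable with respect to the spins outside any finite set. In the case of (\ref{0.7}) we set $\beta=1$ and $N=1$.

\begin{lemma}\label{l1.1}
In a periodic state, the field $\Psi_x=\sqrt\beta\,(S_x-M)$ satisfies, for every finitely supported $f:\Z^d\to\R^N$,
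\begin{equation}\label{1.5}
E\Big[\exp\Big\{\sum_xf_x\cdot\Psi_x\Big\}\Big]\le\exp\Big\{\frac12\sum_{x,y}g(x,y)\,f_x\cdot f_y\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\sum_xf_x=0$. Gaussian domination \cite{FSS} states that (\ref{1.5}) holds on an even torus, with $\sqrt\beta S$ in place of $\Psi$ and with the inverse of $-\Delta$ on functions of zero sum in place of $g$. In Fourier variables the quadratic form is a Riemann sum of a bounded function, continuous away from the origin. It therefore converges to the form in (\ref{1.5}), and the inequality passes to the weak limit.

For general $f$, apply this to $f-(\sum_xf_x)u_r$, where $u_r$ is the uniform probability on $B(0,r)$. As $r\to\infty$, the quadratic form tends to that of $f$, because $g$ vanishes at infinity. Fatou's lemma yields (\ref{1.5}).
\end{proof}

Finally, the model (\ref{0.7}) has ergodic plus and minus states $\mu^\pm$. They are exchanged by $S\to-S$ and have means $\pm m$, where $m=m(\lambda,a)\ge0$ is the spontaneous magnetization. By \cite{GPPS}, every translation invariant tempered Gibbs measure is a convex combination of $\mu^+$ and $\mu^-$. Periodic states are tempered by the ergodic theorem, and they are symmetric. Hence
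\begin{equation}\label{1.6}
\mbox{the periodic state of (\ref{0.7}) is $\frac12(\mu^++\mu^-)$, and $M=\pm m$, $\mu^\pm$-a.s.}
\end{equation}
For $a<0$ the potential is uniformly convex, and the inequality of \cite{BL} bounds the variance of $\sum_{x\in U}S_x$ by $|U|/(\lambda|a|)$. Then $m=0$, so that $a_c(\lambda)\ge0$.

\section{Some consequences of the reflection symmetries}

Throughout this section $G$, $W$, $\kappa$, $\eps$ are as in (\ref{0.1})--(\ref{0.3}), and $\mu$ is an arbitrary Gibbs measure. The main results are Theorems \ref{t2.3} and \ref{t2.4}. They rest on two lemmas, of which the first is the classical flip property of Wolff clusters, see \cite{W}, \cite{CP}.

\medskip
Fix a unit vector $n$. Write $s_x=S_x\cdot n$, and let $R=R_n$ be the reflection $v\mapsto v-2(v\cdot n)n$. For unit vectors $v,v'$ we set
\[
w^0(v,v')=\min\big(e^{W(v\cdot v')},e^{W(v\cdot Rv')}\big),\qquad w^1(v,v')=e^{W(v\cdot v')}-w^0(v,v').
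\]
Given the spins, we open the edges $\{x,y\}$ independently, with probabilities $w^1(S_x,S_y)e^{-W(S_x\cdot S_y)}$. We write $P$ for the joint law, and $F\lr\infty$ when some vertex of $F$ has an infinite open cluster. Note that $S_x\cdot RS_y=S_x\cdot S_y-2s_xs_y$ and that $W$ is non-decreasing. Therefore
\begin{equation}\label{2.1}
\begin{array}{l}
\mbox{the opening probability vanishes unless $s_xs_y>0$,}\\
\mbox{and it is at most $p=1-e^{-\kappa}$.}
\end{array}
\end{equation}

\begin{lemma}\label{l2.1}
If $F$ is finite and $\Phi$ is a bounded measurable function of $(S_x)_{x\in F}$, then
\begin{equation}\label{2.2}
E[\Phi(S)-\Phi(RS)]=E\big[(\Phi(S)-\Phi(RS))\,1\{F\lr\infty\}\big].
\end{equation}
\end{lemma}

\begin{proof}
For finite $U\supseteq F$, let $A_U$ be the event that $U$ is the union of the open clusters meeting $F$. It depends only on the states $\omega_e\in\{0,1\}$ of the edges meeting $U$, and it forces the edges leaving $U$ to be closed. Given the spins outside $U$, the joint density of these states and of the spins in $U$ is proportional to $\prod_{e=\{x,y\}}w^{\omega_e}(S_x,S_y)$.

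Both $w^0$ and $w^1$ are unchanged when $R$ acts on both arguments, and $w^0$ is also unchanged when $R$ acts on one of them. On $A_U$ the density is thus invariant under the reflection of all spins in $U$. It follows that $E[(\Phi(S)-\Phi(RS))1_{A_U}]=0$, and we sum over $U$.
\end{proof}

The next lemma exchanges the closed edges for a positive height. We write $\theta_o(n,h)$ for the $\mu$-probability that the vertex $o$ lies in an infinite component of $E^{n,h}$.

\begin{lemma}\label{l2.2}
For every vertex $o$,
\begin{equation}\label{2.3}
P[o\lr\infty,\ s_o>0]\le2\,\theta_o(n,2\eps).
\end{equation}
\end{lemma}

\begin{proof}
Set $q=1-\frac12e^{-D\kappa}\ge\frac12$, and let $(b_x)$ be Bernoulli variables with parameter $q$, independent of each other and of $S$. We first pass from edges to sites by a standard comparison, see \cite{GS}.

Condition on $S$, with $s_o>0$. By (\ref{2.1}), the open cluster of $o$ is dominated by its cluster in bond percolation with parameter $p$ on $\{s>0\}$. An exploration from $o$ examines each edge in at most one direction. This cluster therefore has the law of the set reached from $o$ in $\{s>0\}$ when the {\it oriented} edges are open independently with probability $p$. Every vertex reached, except possibly $o$, has an open incoming edge. These events are independent for distinct vertices, and have probability at most $1-(1-p)^D\le q$. Requiring $b_o=1$ costs a factor $q$, so
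\begin{equation}\label{2.4}
P[o\lr\infty,\ s_o>0]\le2\,P[\mbox{$o$ lies in an infinite component of $\{s>0,\ b=1\}$}].
\end{equation}

Let $\sigma$ be the law of $v\cdot n$ for $v$ uniform on the sphere. Its density is $c_N(1-t^2)^{(N-3)/2}$ with $c_N\le\sqrt{N/(2\pi)}$, which is at most $\sqrt N$ on $[0,\frac18]$. Hence $\sigma((0,2\eps))\le\frac18e^{-2D\kappa}$ and $\sigma([2\eps,1])\ge\frac14$. Given all other spins, any two values of the density of $S_x$ have a ratio at most $e^{D\kappa}$. Writing $\mu_x$ for this conditional law, we find that
\[
\mu_x[0<s_x<2\eps]\le\tfrac12e^{-D\kappa}\,\mu_x[s_x\ge2\eps]=(1-q)\,\mu_x[s_x\ge2\eps].
\]
Since $q(2-q)\le1$, this gives
\begin{equation}\label{2.5}
q\,\mu_x[s_x>0]\le\mu_x[s_x\ge2\eps].
\end{equation}

Now enumerate a finite set of vertices as $x_1,\dots,x_k$. For $0\le j\le k$, let $\zeta^j$ be the configuration equal to $1\{s_{x_i}\ge2\eps\}$ at $x_i$ for $i\le j$, and to $b_{x_i}1\{s_{x_i}>0\}$ for $i>j$. Condition on all variables other than $S_{x_j}$ and $b_{x_j}$. Then $\zeta^{j-1}$ and $\zeta^j$ are determined and equal away from $x_j$. By (\ref{2.5}), the second is at least as likely as the first to equal $1$ at $x_j$. So the probability of an increasing event for $\zeta^j$ is non-decreasing in $j$.

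We apply this to the event that $o$ is connected to distance $r$, and let $r\to\infty$. The probability on the right of (\ref{2.4}) is then at most $\theta_o(n,2\eps)$.
\end{proof}

The continuous symmetry enters through the inclusion
\begin{equation}\label{2.6}
E^{n',2\eps}\subseteq E^{n,\eps},\quad\mbox{when $|n-n'|\le\eps$.}
\end{equation}
Recall that percolation of $E^{n,h}$ is a tail event, so it has probability $0$ or $1$ when $\mu$ is extremal.

\begin{theorem}\label{t2.3}
Suppose that $m_o=E[S_o]\neq0$. If the angle between $n$ and $m_o$ is at most $(\pi+\eps)/2$, then
\begin{equation}\label{2.7}
\theta_o(n,\eps)\ge\eps\,|m_o|/5.
\end{equation}
In particular, (\ref{0.4}) holds when $\mu$ is extremal and $n\cdot m_o=0$.
\end{theorem}

\begin{proof}
Choose a unit vector $n'$ with $|n-n'|\le\eps$ whose angle with $m_o$ is at most $(\pi-\eps)/2$. We use the edges attached to $n'$. Lemma \ref{l2.1} with $\Phi(S)=S_o\cdot n'$, followed by Lemma \ref{l2.2}, gives
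\[
|m_o|\sin(\eps/2)\le m_o\cdot n'=E[(S_o\cdot n')\,1\{o\lr\infty\}]\le2\,\theta_o(n',2\eps).
\]
With (\ref{2.6}) this proves (\ref{2.7}). When $n\cdot m_o=0$, it applies to both $n$ and $-n$.
\end{proof}

\begin{theorem}\label{t2.4}
If $\mu$ is extremal and not invariant under $O(N)$, then (\ref{0.4}) holds for some unit vector $n$.
\end{theorem}

\begin{proof}
Let $I$ be the set of unit vectors $n$ such that $R_n$ preserves $\mu$. Suppose that $I$ has an interior point $n_0$. The products $R_nR_{n_0}$, $n\in I$, then include all small rotations of any plane containing $n_0$, so the symmetry group of $\mu$ is transitive on the sphere. By conjugation it contains all reflections, hence it equals $O(N)$. This is excluded, so the complement of $I$ is dense.

For $n\notin I$, Lemma \ref{l2.1} shows that some vertex has an infinite open cluster with positive probability. The edges attached to $n$ and to $-n$ are the same. By Lemma \ref{l2.2}, one of the sets $E^{n,2\eps}$, $E^{-n,2\eps}$ percolates almost surely.

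Let $A$ be the closure of the set of $n$ for which $E^{n,2\eps}$ percolates almost surely. The closed sets $A$ and $-A$ cover the sphere, which is connected since $N\ge2$. They therefore have a common point $n$, and (\ref{2.6}) yields (\ref{0.4}).
\end{proof}

\begin{remark}\rm
1) Consider a Gibbs measure obtained with constant boundary condition $e$, and $n\perp e$. It is invariant under $R_n$, so each vertex belongs to $E^{n,\eps}$ with probability strictly less than $\frac12$. In this sense the spins in (\ref{0.4}) form a minority.

\smallskip\noindent
2) No regularity of $W$ is needed. The theorems cover for instance the Villain model.

\smallskip\noindent
3) For $N=1$ the conclusion (\ref{0.4}) fails on $\Z^d$ at low temperature, by the Peierls argument. \hfill$\square$
\end{remark}

\section{A sufficient condition for a threshold close to $h_*$}

We show here that a field which satisfies (\ref{1.5}), and which is close to the free field in boxes of one fixed size, has a percolation threshold close to $h_*$. The decomposition into local fields and harmonic averages, and the use of several nearby levels to connect neighboring boxes, follow the treatment of the free field in \cite{Sz}.

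\medskip
Let $(\Psi_x)_{x\in\Z^d}$ be a random field with values in $\R^N$, $N\ge1$. Let $n$ be a random unit vector, and set $\psi_x=\Psi_x\cdot n$. For finite $U$, let $\mathcal F_U$ be a $\sigma$-algebra for which $n$ and the $\Psi_y$, $y\notin U$, are measurable. Given $r,K,\eta>0$, we consider the condition
\begin{equation}\label{3.1}
\begin{array}{l}
\mbox{for each box $U=B(x,r)$, on the event $\{\max_{\partial U}|\Psi|\le K\}$, the law of}\\
\mbox{$(\psi_z)_{z\in U}$ given $\mathcal F_U$ is within total variation distance $\eta$ of the}\\
\mbox{law of the free field in $U$ with boundary values $(\psi_y)_{y\in\partial U}$.}
\end{array}
\end{equation}

\begin{theorem}\label{t3.1}
For each $\delta>0$ there are $r,K,\eta$, depending only on $d,N,\delta$, such that (\ref{1.5}) and (\ref{3.1}) imply that almost surely
\begin{equation}\label{3.2}
\mbox{$\{\psi\ge h_*-\delta\}$ percolates and $\{\psi\ge h_*+\delta\}$ does not.}
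\end{equation}
\end{theorem}

\begin{proof}
Let $\ell$ be a large integer and $r=5\ell$. For $x\in\Z^d$, write $U_x=B(\ell x,5\ell)$ and $H_x=H_{U_x}$. We call $x$ {\it good} when the following three properties hold, and {\it bad} otherwise:
\begin{itemize}
\item[a)] no path in $\{\psi\ge h_*+\delta\}$ joins $B(\ell x,\ell)$ to $B(\ell x,2\ell)^c$;
\item[b)] $\{\psi\ge h_*-\delta/2\}\cap B(\ell x,\ell)$ contains a connected set of diameter at least $\ell/5$;
\item[c)] any two connected subsets of $\{\psi\ge h_*-\delta/2\}\cap B(\ell x,2\ell)$ of diameter at least $\ell/5$ are connected in $\{\psi\ge h_*-\delta\}\cap B(\ell x,4\ell)$.
\end{itemize}
We also introduce the events
\begin{align*}
A^1_x&=\{|\Psi_y|>K\mbox{ for some }y\in\partial U_x\},\\
A^2_x&=\{|H_x\Psi(z)|>\delta/8\mbox{ for some }z\in B(\ell x,4\ell)\},\\
A^3_x&=\{x\mbox{ is bad}\}\setminus(A^1_x\cup A^2_x).
\end{align*}
A finite set $T\subset\Z^d$ is called {\it spread out} when its points are at mutual sup-distance at least $20$, and $\sum_{x'\in T\setminus\{x\}}|x-x'|_\infty^{-1}\le1$ for each $x\in T$. Subsets of such sets are spread out. The main step is to show that, given $\rho\in(0,1)$, we can choose $\ell$, $K$, $\eta$ so that
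\begin{equation}\label{3.3}
P\Big[\bigcap_{x\in T}A^i_x\Big]\le\rho^{|T|},\quad\mbox{for $i=1,2,3$ and all spread out $T$.}
\end{equation}

We begin with $i=1,2$. Set $t_1=K/\sqrt N$ and $t_2=\delta/(8\sqrt N)$. On $A^i_x$ there are a signed coordinate vector $v_x$ and a probability $\nu_x$ on $\partial U_x$ such that $\sum_y\nu_x(y)\,v_x\cdot\Psi_y\ge t_i$. Here $\nu_x$ is a point mass when $i=1$, and $\nu_x=p_{U_x}(z,\cdot)$ with $z\in B(\ell x,4\ell)$ when $i=2$. In each case there are at most $C\ell^d$ possible pairs $(v_x,\nu_x)$.

Fix such a pair for each $x\in T$, and set $f=\sum_{x\in T}\nu_xv_x$. The energy $\sum_{y,y'}\nu_x(y)\nu_x(y')g(y,y')$ equals $g_0$ when $i=1$, and is at most $C\ell^{2-d}$ when $i=2$, by (\ref{1.1}). For $x\ne x'$ in $T$, the sets $\partial U_x$ and $\partial U_{x'}$ are at distance at least $\frac25\ell|x-x'|_\infty$. Between them, $g\le C\ell^{2-d}|x-x'|_\infty^{-1}$. Since $T$ is spread out, we obtain
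\[
\sum_{y,y'}g(y,y')\,f_y\cdot f_{y'}\le C|T|\,\sigma_i^2,\quad\mbox{with $\sigma_1^2=1$ and $\sigma_2^2=\ell^{2-d}$.}
\]
By (\ref{1.5}), the exponential Chebyshev inequality and a union bound over the pairs,
\begin{equation}\label{3.4}
P\Big[\bigcap_{x\in T}A^i_x\Big]\le\big(C\ell^d\exp\{-c\,t_i^2/\sigma_i^2\}\big)^{|T|},\quad i=1,2.
\end{equation}
This gives (\ref{3.3}) for $i=2$ when $\ell$ is large, and for $i=1$ when $K$ is large depending on $\ell$.

\medskip
We turn to $i=3$. The event $A^1_x\cup A^2_x$ belongs to $\mathcal F_{U_x}$. On its complement, by (\ref{3.1}), we may replace $\psi$ in $U_x$ by $\psi'=\varphi^{U_x}+H_x\psi$, with $\varphi$ an independent free field. This changes conditional probabilities by at most $\eta$. Moreover $|H_x\psi|\le\delta/8$ on $B(\ell x,4\ell)$.

Let $\mathcal E$ be the event that $|H_x\varphi|\le\delta/8$ on $B(\ell x,4\ell)$, and that the translates by $\ell x$ of the following three events occur:
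\begin{itemize}
\item[] (\ref{1.2}) with radius $\ell$ and level $h_*+3\delta/4$,
\item[] (\ref{1.3}) with radius $\ell$ and level $h_*-\delta/4$,
\item[] (\ref{1.4}) with radius $2\ell$ and level $h_*-3\delta/4$.
\end{itemize}
On $\mathcal E$ we have $|\psi'-\varphi|\le\delta/4$ on $B(\ell x,4\ell)$, and so $\psi'$ satisfies a), b) and c). By (\ref{1.1})--(\ref{1.4}) and a Gaussian union bound, $P[\mathcal E^c]\le\rho/2$ for large $\ell$. With $\eta=\rho/2$ we find that $P[A^3_x\,|\,\mathcal F_{U_x}]\le\rho$.

For $x'\neq x$ in $T$, the set $U_{x'}\cup\partial U_{x'}$ does not meet $U_x$, so $A^3_{x'}\in\mathcal F_{U_x}$. Removing the points of $T$ one at a time proves (\ref{3.3}) for $i=3$. The parameters are chosen in the order $\ell$, then $K$.

\medskip
If all points of $T$ are bad, then for some $i$ the event $A^i_x$ occurs for at least a third of them. By (\ref{3.3}), this has probability at most $3\cdot2^{|T|}\rho^{|T|/3}$. Let $r_k=20\cdot10^k$, and choose $\rho$ so that $6\cdot41^{3d}\rho^{1/3}\le\frac12$. Lemma \ref{lA.1} of the Appendix then shows that, for $k\ge0$ and $x\in r_k\Z^d$,
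\begin{equation}\label{3.5}
P[\mbox{a $*$-path of bad sites joins $B(x,r_k)$ to $B(x,2r_k)^c$}]\le2^{-2^k}.
\end{equation}

Suppose that $\{\psi\ge h_*+\delta\}$ contains an infinite self-avoiding path. Rounding the points $z/\ell$ down along this path produces an unbounded $*$-connected set of sites at which a) fails. By (\ref{3.5}) with $x=0$, this has probability zero.

Next, consider in the plane $\Z^2\times\{0\}^{d-2}$ a $*$-circuit of bad sites surrounding the square $[-3r_{k_0},3r_{k_0}]^2$. It meets the first axis at a point $j$ with $3r_k\le j<3r_{k+1}$, for some $k\ge k_0$. It also contains a point with negative first coordinate. So the event in (\ref{3.5}) occurs for one of at most $31$ points $x\in r_k\Z^d$ on the axis. The probability that such a circuit exists is at most $31\sum_{k\ge k_0}2^{-2^k}$, which tends to $0$ as $k_0\to\infty$. By planar duality, there is almost surely an infinite self-avoiding path of good sites.

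If $x\sim x'$ are good, then $B(\ell x',\ell)\subseteq B(\ell x,2\ell)$. By c), the sets given by b) at $x$ and at $x'$ are connected in $\{\psi\ge h_*-\delta\}$. This set therefore percolates, and (\ref{3.2}) is proved.
\end{proof}

\section{Application to low temperature and to weak coupling}

We now check condition (\ref{3.1}) in two situations, and obtain (\ref{0.6}) and (\ref{0.8}). In both, $d\ge3$, the field $\Psi$ is that of Lemma \ref{l1.1}, $n$ is a measurable function of $M$, and $\mathcal F_U$ is generated by the spins outside $U$.

\begin{theorem}\label{t4.1}
Let $N\ge2$ and $\delta>0$. There is $\beta_0=\beta_0(d,N,\delta)$ with the following property. In any periodic state of the standard $O(N)$ model with $\beta\ge\beta_0$, and for any measurable choice of a unit vector $n=n(M)$ orthogonal to $M$, almost surely
\begin{equation}\label{4.1}
\mbox{$E^{n,(h_*-\delta)/\sqrt\beta}$ percolates and $E^{n,(h_*+\delta)/\sqrt\beta}$ does not.}
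\end{equation}
\end{theorem}

\begin{proof}
Here $\psi_x=\sqrt\beta\,S_x\cdot n$. By Lemma \ref{l1.1} and Theorem \ref{t3.1}, it suffices to show that for fixed $r,K,\eta$, condition (\ref{3.1}) holds when $\beta$ is large. In this proof constants may depend on $r$ and $K$.

Condition on $\mathcal F_U$, and assume that $|S_y-M|\le K/\sqrt\beta$ on $\partial U$. Then $\big||M|-1\big|\le K/\sqrt\beta$. After a rotation we may assume that $M=|M|e_N$ and $n=e_1$, so that $|S_y-e_N|\le2K/\sqrt\beta$ on $\partial U$. The conditional weight is $e^{-\mathcal H}$, where
\[
\mathcal H=\frac\beta2\sum|S_z-S_{z'}|^2
\]
and the sum runs over the edges meeting $U$. Each site of $U$ is joined to $\partial U$ by at most $r+1$ edges, whence
\begin{equation}\label{4.2}
\mathcal H\ge c\,\beta\max_{z\in U}|S_z-e_N|^2-C.
\end{equation}
The configurations with $\max_U|S_z-e_N|\le\beta^{-1/2}$ show that the partition function is at least $c\beta^{-(N-1)|U|/2}$. Thus the event $\{\max_U|S_z-e_N|>\frac12\}$ has conditional probability tending to zero, uniformly in the boundary condition.

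Off this event we write $S_z=(v_z/\sqrt\beta,\sqrt{1-|v_z|^2/\beta})$, with $v_z\in\R^{N-1}$. Up to a constant factor, the Jacobian is bounded and tends to $1$ locally uniformly. Also $\mathcal H-\frac12\sum|v_z-v_{z'}|^2$ tends to $0$ locally uniformly, and $e^{-\mathcal H}\le C\exp\{-c\max_U|v_z|^2\}$ by (\ref{4.2}). These estimates are uniform over the boundary values $|v_y|\le K$. By dominated convergence, the law of $(v_z)_{z\in U}$ approaches that of $N-1$ independent free fields with these boundary values, uniformly in total variation. Since $\psi$ is the first coordinate of $v$, this proves (\ref{3.1}).
\end{proof}

Our last result concerns the model (\ref{0.7}).

\begin{theorem}\label{t4.2}
Let $\gamma,A>0$. When $\lambda$ is small enough, depending on $d,\gamma,A$, the following holds for all $a\in[0,A]$. The spontaneous magnetization satisfies
\begin{equation}\label{4.3}
\Big|m(\lambda,a)-\tfrac12\sqrt{(a-12g_0)_+}\Big|\le\gamma.
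\end{equation}
Moreover, $\mu^+$-almost surely, the set $\{S>0\}$ percolates, and
\begin{equation}\label{4.4}
\{S<0\}\quad\left\{\begin{array}{ll}
\mbox{percolates}&\mbox{if $a\le12g_0+4h_*^2-\gamma$,}\\[0.5ex]
\mbox{does not percolate}&\mbox{if $a\ge12g_0+4h_*^2+\gamma$.}
\end{array}\right.
\end{equation}
\end{theorem}

\begin{proof}
We work in the periodic state (\ref{1.6}). Let ${\rm sign}(0)=1$, and take for the moment $n={\rm sign}(M)$. By symmetry, $\psi_0=n(S_0-M)$ has the law of $S_0-m$ under $\mu^+$. It is centered, and by (\ref{1.5}) each of its moments is bounded uniformly in $\lambda$ and $a$.

We first bound $m$. Two integrations by parts in the conditional law of $S_0$ under $\mu^+$ give
\begin{align}
&E^+[-\Delta S(0)]+\lambda\,E^+[4S_0^3-aS_0]=0,\label{4.5}\\
&E^+[-S_0\,\Delta S(0)]+\lambda\,E^+[4S_0^4-aS_0^2]=1.\label{4.6}
\end{align}
The first term of (\ref{4.5}) vanishes by translation invariance, so that
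\begin{equation}\label{4.7}
4m^3+12m\,E[\psi_0^2]+4E[\psi_0^3]=am.
\end{equation}
Hence $4m^3\le Am+C$, and $m$ is bounded uniformly in $\lambda>0$ and $a\in[0,A]$.

The first term of (\ref{4.6}) equals $\frac12\sum_{y\sim0}E[(\Psi_0-\Psi_y)^2]$. Expanding (\ref{1.5}) to second order gives $E[(\Psi_0-\Psi_y)^2]\le2(g_0-g(0,y))=1/d$, so this term is at most $1$. Therefore
\begin{equation}\label{4.8}
4E[(m+\psi_0)^4]\ge a\,E[(m+\psi_0)^2].
\end{equation}

\medskip
We now check (\ref{3.1}). When $|\Psi|\le K$ on $\partial U$, the boundary values of $S$ stay in a bounded set, because $m$ is bounded. The conditional law of $S$ in $U$ is that of the free field with these boundary values, reweighted by
\[
\exp\Big\{-\lambda\sum_{z\in U}\Big(S_z^4-\frac a2S_z^2\Big)\Big\}.
\]
For $\lambda\le1$ and $a\in[0,A]$ this factor is bounded, and it tends to $1$ locally uniformly as $\lambda\to0$. Subtracting $M$ and multiplying by $n$ maps the free field to the free field with the transformed boundary values. Thus
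\begin{equation}\label{4.9}
\begin{array}{l}
\mbox{for fixed $r,K,\eta$, condition (\ref{3.1}) holds for small $\lambda$, for all}\\
\mbox{$a\in[0,A]$ and for both choices $n=\pm\,{\rm sign}(M)$.}
\end{array}
\end{equation}

Take $U=B(0,r)$ and $n={\rm sign}(M)$. By (\ref{4.9}), the law of $\psi_0$ is within total variation distance $\eta+P[\max_{\partial U}|\Psi|>K]$ of that of the independent sum $\varphi^U_0+H_U\psi(0)$. By (\ref{1.5}) and (\ref{1.1}), the last probability tends to $0$ uniformly as $K\to\infty$, and $E[H_U\psi(0)^2]\le Cr^{2-d}$. The variance of $\varphi_0^U$ tends to $g_0$ as $r\to\infty$. We let $\lambda\to0$, then $\eta\to0$ and $K\to\infty$, and finally $r\to\infty$. It follows that $\psi_0$ converges in law to a centered Gaussian variable of variance $g_0$, along any sequence with $\lambda\to0$ and $a\in[0,A]$. The moments converge as well, by the uniform bounds.

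Consider such a sequence along which $a\to\bar a$ and $m\to\bar m$. By (\ref{4.7}),
\[
\bar m\,(4\bar m^2+12g_0-\bar a)=0.
\]
If $\bar m=0$, then (\ref{4.8}) gives $12g_0^2\ge\bar ag_0$, that is, $\bar a\le12g_0$. In all cases $4\bar m^2=(\bar a-12g_0)_+$. By compactness, (\ref{4.3}) holds for small $\lambda$.

\medskip
Since the tolerance in (\ref{4.3}) is arbitrary and $h_*>0$, there is $\delta\in(0,h_*)$ such that, for small $\lambda$, one has $m<h_*-\delta$ in the first case of (\ref{4.4}) and $m>h_*+\delta$ in the second. By (\ref{4.9}), Theorem \ref{t3.1} applies with this $\delta$ to both choices of $n$. Its conclusion also holds $\mu^+$-almost surely, by (\ref{1.6}).

With $n=-{\rm sign}(M)$ we have $\{S<0\}=\{\psi>m\}$ under $\mu^+$, and (\ref{4.4}) follows. With $n={\rm sign}(M)$ we have $\{S>0\}\supseteq\{\psi\ge h_*-\delta\}$, and this set percolates.
\end{proof}

\begin{remark}\rm
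1) By (\ref{4.3}) and the end of Section 1, $0\le a_c(\lambda)\le12g_0+o(1)$. As $h_*>0$, the first case of (\ref{4.4}) includes $a=a_c(\lambda)$ when $\gamma$ and $\lambda$ are small. It also includes an interval, of length close to $4h_*^2$, on which $m>0$.

\smallskip\noindent
2) Lemma \ref{l1.1} holds for every $\lambda$, and for the Ising model too. Weak coupling is needed because of (\ref{3.1}). It would be interesting to know whether (\ref{0.8}) has an analogue for all $\lambda$ when $d=3$. \hfill$\square$
\end{remark}

\appendix
\section{Appendix}

We prove here the lemma used in (\ref{3.5}). It is a variant of the embedding of binary trees in \cite{R}. Recall that $r_k=20\cdot10^k$, and that spread out sets were defined above (\ref{3.3}).

\begin{lemma}\label{lA.1}
For $k\ge0$ and $x\in r_k\Z^d$, there is a family $\mathcal T_k(x)$ of at most $(41^{3d})^{2^k}$ spread out sets of cardinality $2^k$, such that every $*$-path from $B(x,r_k)$ to $B(x,2r_k)^c$ contains one of them.
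\end{lemma}

\begin{proof}
Let $\mathcal T_0(x)$ consist of the singletons in $B(x,r_0)$. For $k\ge1$, let $\mathcal T_k(x)$ consist of the unions $T'\cup T''$, where $T'\in\mathcal T_{k-1}(x')$, $T''\in\mathcal T_{k-1}(x'')$, and
\[
x',x''\in r_{k-1}\Z^d\cap B(x,2r_k),\qquad|x'-x''|_\infty\ge7r_{k-1}.
\]
By induction, the members of $\mathcal T_k(x)$ lie in $B(x,3r_k)$. Hence $T'$ and $T''$ are at distance at least $r_{k-1}$. The union thus has $2^k$ points, at mutual distance at least $20$. The sum of the inverse distances from one point to the others is at most $\sum_{j\ge0}2^j/r_j\le1$.

Writing $N_k=|\mathcal T_k(x)|$, we have $N_0=41^d$ and $N_k\le41^{2d}N_{k-1}^2$. This gives $41^{2d}N_k\le(41^{3d})^{2^k}$.

The claim about paths is clear for $k=0$. For $k\ge1$, the path contains points $y'$ and $y''$ at sup-distances exactly $r_k$ and $2r_k$ from $x$. Choose $x',x''\in r_{k-1}\Z^d\cap B(x,2r_k)$ within distance $r_{k-1}/2$ of $y'$ and $y''$, respectively. Then $|x'-x''|_\infty\ge9r_{k-1}$. The part of the path between $y'$ and $y''$ joins $B(x',r_{k-1})$ to $B(x',2r_{k-1})^c$, and likewise for $x''$. By induction it contains a member of $\mathcal T_{k-1}(x')$ and a member of $\mathcal T_{k-1}(x'')$.
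\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} M.~Aizenman, J.~Bricmont and J.L.~Lebowitz. Percolation of the minority spins in high-dimensional Ising models. {\it J. Stat. Phys.}, 49:859--865, 1987.

\bibitem{BL} H.J.~Brascamp and E.H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. {\it J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{BLM} J.~Bricmont, J.L.~Lebowitz and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. {\it J. Stat. Phys.}, 48:1249--1268, 1987.

\bibitem{CC} M.~Campbell and L.~Chayes. The isotropic $O(3)$ model and the Wolff representation. {\it J. Phys. A}, 31:L255--L259, 1998.

\bibitem{C} L.~Chayes. Discontinuity of the spin-wave stiffness for the two-dimensional XY model. {\it Comm. Math. Phys.}, 197:623--640, 1998.

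\bibitem{CP} O.~Cohen-Alloro and R.~Peled. Rarity of extremal edges in random surfaces and other theoretical applications of cluster algorithms. {\it Ann. Appl. Probab.}, 30:2439--2464, 2020.

\bibitem{CNPR} A.~Coniglio, C.R.~Nappi, F.~Peruggi and L.~Russo. Percolation and phase transitions in the Ising model. {\it Comm. Math. Phys.}, 51:315--323, 1976.

\bibitem{DPR} A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\ge3$ (and more). {\it Comm. Math. Phys.}, 362:513--546, 2018.

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. {\it Duke Math. J.}, 172:839--913, 2023.

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. {\it Comm. Math. Phys.}, 50:79--95, 1976.

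\bibitem{GS} G.R.~Grimmett and A.M.~Stacey. Critical probabilities for site and bond percolation models. {\it Ann. Probab.}, 26:1788--1812, 1998.

\bibitem{GPPS} T.S.~Gunaratnam, C.~Panagiotis, R.~Panis and F.~Severo. Random tangled currents for $\varphi^4$: translation invariant Gibbs measures and continuity of the phase transition. arXiv:2211.00319.

\bibitem{L} T.~Lupu. From loop clusters and random interlacements to the free field. {\it Ann. Probab.}, 44:2117--2146, 2016.

\bibitem{MK} H.~M\"uller-Krumbhaar. Percolation in a lattice system with particle interaction. {\it Phys. Lett. A}, 50:27--28, 1974.

\bibitem{R} B.~R\'ath. A short proof of the phase transition for the vacant set of random interlacements. {\it Electron. Commun. Probab.}, 20(3):1--11, 2015.

\bibitem{RS} P.-F.~Rodriguez and A.-S.~Sznitman. Phase transition and level-set percolation for the Gaussian free field. {\it Comm. Math. Phys.}, 320:571--601, 2013.

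\bibitem{Sz} A.-S.~Sznitman. Disconnection and level-set percolation for the Gaussian free field. {\it J. Math. Soc. Japan}, 67:1801--1843, 2015.

\bibitem{W} U.~Wolff. Collective Monte Carlo updating for spin systems. {\it Phys. Rev. Lett.}, 62:361--364, 1989.

\end{thebibliography}

\end{document}
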